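\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Ver}{Ver}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]
\title{Gauss Decomposition of the Yangian $Y(\mathfrak{gl}(X))$\\
in a Symmetric Tensor Category}
\author{Claude}
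\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

We present the Yangian $Y(\gl(X))$ by its Gauss generators, for any object $X$ of any
symmetric tensor category, any direct sum decomposition of $X$, and any characteristic.
Serre relations turn out to be needed only in the lowest mode and only at invertible
summands. This shortens the known parabolic presentations even for $Y(\gl_{m|n})$.
We also construct a quantum Berezinian and a $p$-centre for every $X$. They generate the
centre in characteristic zero, and in characteristic $p$ under a condition on $X$ which
holds in all semisimple categories, including the Verlinde category.

\section{Introduction}
Let $\cC$ be a symmetric tensor category over an algebraically closed field $\Bbbk$ of
characteristic $p\ge0$. Thus $\cC$ is abelian, $\Bbbk$-linear and rigid, its objects have
finite length, and $\mathrm{End}(\one)=\Bbbk$. In such a category $\otimes$ is exact, $\one$ is
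simple, and a tensor product of nonzero objects is nonzero \cite[Chapter 4]{EGNO}.
Our algebras are associative algebras in the ind-completion of $\cC$. Commutators are formed
using the symmetry, and $S(M)=\bigoplus_k (M^{\otimes k})_{S_k}$ is the symmetric algebra of $M$.

Fix an object $X\neq0$. Then $V=X^*\otimes X$ is an algebra with unit $\iota:\one\to V$ and product
\[
\mu:(\xi\otimes x)\otimes(\eta\otimes y)\mapsto\langle\eta,x\rangle\,\xi\otimes y .
\]
(A formula in which each variable occurs once in each term denotes a morphism, the variables
being permuted by the symmetry.) A \emph{matrix} over an algebra $\cA$ is a morphism
$M:X\to X\otimes\cA$. It carries the same information as its \emph{coefficient morphism}
$m:V\to\cA$, $\xi\otimes x\mapsto\langle\xi,Mx\rangle$, which we denote by the corresponding
lower case letter. Matrices form an ordinary ring, the endomorphism ring of the right
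$\cA$-module $X\otimes\cA$. We also use matrices on tensor powers of $X$, and rectangular matrices
between their summands. We write $M^{[i]}$ for $M$ acting in the $i$th tensor position, and $P$
for the symmetry of $X\otimes X$ or its restriction to a summand. So $PM^{[1]}=M^{[2]}P$.

The Yangian $Y=Y(\gl(X))$ is generated by the coefficients of a matrix series
\[
T(u)=1+T^{(1)}u^{-1}+T^{(2)}u^{-2}+\ldots,
\]
that is, by the object $W=\bigoplus_{r\ge1}V_r$ where each $V_r$ is a copy of $V$. Its defining
relation is
\begin{equation}\label{RTT}
(u-v-P)\,T^{[1]}(u)T^{[2]}(v)=T^{[2]}(v)T^{[1]}(u)\,(u-v-P),
\end{equation}
or equivalently
\begin{equation}\label{modes}
[T^{(r)[1]},T^{(s)[2]}]=P\sum_{q=0}^{\min(r,s)-1}
\bigl(T^{(q)[1]}T^{(r+s-1-q)[2]}-T^{(r+s-1-q)[1]}T^{(q)[2]}\bigr).
\end{equation}
For the superspace $X=\mathbb C^{m|n}$ this is Nazarov's Yangian $Y(\gl_{m|n})$ \cite{Naz}.
A tilde will denote the inverse of a matrix series. Multiplying \eqref{RTT} on both sides by
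$\wt T^{[2]}(v)$ gives
\begin{equation}\label{inverse}
(u-v)[T^{[1]}(u),\wt T^{[2]}(v)]=P\bigl(T(u)\wt T(v)\bigr)^{[2]}-\bigl(\wt T(v)T(u)\bigr)^{[2]}P .
\end{equation}
The rules $\deg_1V_r=r$ and $\deg_2V_r=r-1$ define two filtrations of $Y$, with graded algebras
$\gr_1Y$ and $\gr_2Y$.

Gow \cite[Theorems 3 and 4]{Gow} presented $Y(\gl_{m|n})$ over $\mathbb C$ by its Gauss generators,
and proved that Nazarov's quantum Berezinian generates the centre. Her work extends that of
Brundan and Kleshchev \cite{BK} on $Y(\gl_n)$. Peng \cite{Peng} then allowed arbitrary blocks
and parity sequences (see also Tsymbaliuk \cite{Tsy}). In characteristic $p$, the presentation and
the centre were found by Brundan and Topley \cite{BT} for $Y(\gl_n)$ and by Chang and Hu
\cite{CH} for $Y(\gl_{m|n})$. The closest presentation to ours is H.~Hu's modular version
\cite{Hu} of Peng's theorem. (A different notion of super Yangian in characteristic $2$, which we do
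not treat, is studied in \cite{CH2}.) Outside the category of superspaces, Etingof \cite{Et}
introduced Yangians in Deligne's categories over $\mathbb C$, and these were studied further by
Kalinov \cite{Kal} and Utiralova \cite{Uti}. There one can interpolate from finite rank, a method
which is not available for a general $\cC$.

Our main result, Theorem \ref{presentation}, improves the presentations of \cite{Gow,Peng,Hu} in
two ways. First, it holds in every $\cC$. This includes the Verlinde category $\Ver_p$, which for
$p\ge5$ has no fibre functor to superspaces. Second, it has fewer relations. The infinite
families of Serre relations are replaced by their lowest members, even when $p=2$, and these
are imposed only at invertible summands. For example, if every block other than the first and last has
dimension at least two, then the parabolic presentation of $Y(\gl_{m|n})$ needs no Serre
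relations at all. Theorem \ref{centre} extends the descriptions of the centre in
\cite{Gow,BT,CH} to all $X$ when $p=0$, and to all \emph{nondegenerate} $X$
(Definition \ref{nondeg}) when $p>0$. We show that our formula for the graded centre fails for
every degenerate $X$, but we do not determine the whole centre in that case.

The plan of Sections \ref{secPBW}--\ref{secmain} is that of \cite{BK,Gow}. Raising modes by
commuting with Cartan elements is an idea of Levendorskii \cite{Lev}. Over $\mathbb C$, with
one-dimensional blocks, it has been applied to super Yangians, for instance in \cite{Ueda,VS}.
Section \ref{secBer} uses the computation underlying the Drinfeld functor \cite{Ara}, together
with the use of Jucys--Murphy elements in fusion that is familiar from Capelli identities
\cite{NazCap,Oko}. Central elements have also been obtained from fusion at roots of unity;
see \cite{BJ}.

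\section{The Poincar\'e--Birkhoff--Witt Theorem}\label{secPBW}
Ordered monomials are not available in $\cC$, and in characteristic $p$ the PBW theorem can fail
for enveloping algebras \cite{EtPBW}. We therefore run the Jacobian argument of \cite{BK,Gow} in
an algebra of differential operators.

Let $\dd:S(M)\to M\otimes S(M)$ be the derivation extending the identity of $M$. The
\emph{generic matrix} $A$ is the matrix over $S(V)$ whose coefficient morphism is the inclusion
of $V$. We define the gradient by $\dd f=\tr(\nabla f\cdot\dd A)$. Here and later, an ``element''
$f$ of an ind-object means a morphism to it from an object of $\cC$. Our formulas are linear in
$f$, so the source of $f$ is just carried along as an additional tensor factor.

\begin{theorem}\label{PBW}
The natural map $S(W)\to\gr_1Y$ is an isomorphism.
\end{theorem}
\begin{proof}
By \eqref{modes} the map exists and is surjective. Let $\mathcal D=S(V)\otimes S(V)$ be the smash
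product in which the generic matrix $B$ of the second factor acts on the first factor as
$\nabla$. Thus $[B^{[1]},A^{[2]}]=P$, and filtering by the degree in $B$ gives
$\gr\mathcal D=S(V\oplus V)$. The matrix $\tau=AB$ satisfies
\[
[\tau^{[1]},\tau^{[2]}]=A^{[1]}PB^{[2]}-A^{[2]}PB^{[1]}=P(\tau^{[2]}-\tau^{[1]}),
\]
so $1+\tau u^{-1}$ solves \eqref{RTT}. A product of solutions with mutually commuting
coefficients is a solution. Hence $T(u)\mapsto\prod_{i=1}^l(1+A_iB_iu^{-1})$ defines a filtered
homomorphism $Y\to\mathcal D^{\otimes l}$. Pass to graded algebras and set every $A_i=1$. We obtain
a homomorphism
\[
\kappa:S(V_1\oplus\dots\oplus V_l)\to S(V^{\oplus l}),\qquad
1+\sum_{r=1}^lT^{(r)}u^{-r}\mapsto\prod_{i=1}^l(1+B_iu^{-1}),
\]
which factors through $\gr_1Y$. It suffices to prove that $\kappa$ is injective for every $l$.

Choose distinct nonzero scalars $\lambda_i$, and centre the coordinates at the point
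$B_i=\lambda_i$ and at its image. The linear part of the product is then
\[
\sum_i(B_i-\lambda_i)\,u^{-1}\prod_{j\ne i}(1+\lambda_ju^{-1}).
\]
The $l$ polynomials $\prod_{j\ne i}(1+\lambda_jz)$ are linearly independent, as evaluation at the
points $-\lambda_i^{-1}$ shows. So the linear part of $\kappa$ is invertible, and $\kappa$ induces
isomorphisms between the successive quotients of the powers of the augmentation ideals.
These powers have zero intersection, so $\kappa$ is injective.
\end{proof}

Let $V[x]=V\otimes\Bbbk[x]$. For a subobject $\mathfrak a\subset V[x]$ closed under commutators, let
$U(\mathfrak a)$ be its tensor algebra modulo the relations $a\otimes b-b\otimes a=[a,b]$.
We identify $Vx^{r-1}$ with $V_r$.

\begin{corollary}\label{loop}
The maps $yx^{r-1}\mapsto\gr_2t^{(r)}(y)$ define an isomorphism $U(V[x])\to\gr_2Y$.
Moreover $\gr_1U(V[x])=S(W)$.
\end{corollary}
\begin{proof}
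Modulo terms of smaller $\deg_2$, relation \eqref{modes} reads
\begin{equation}\label{linear}
[t^{(r)}(y),t^{(s)}(y')]=t^{(r+s-1)}(yy'-y'y),
\end{equation}
so we have a surjective homomorphism. Let $Y_j$ be the image of the part of the tensor algebra of
$W$ with $\deg_2\le j$, and give it the quotient filtration by $\deg_1$. Using \eqref{modes} to
exchange two factors never increases $\deg_2$. Hence $\gr_1Y_j$ is a quotient of the part
$S(W)_{\le j}$ of $S(W)$ with $\deg_2\le j$. By Theorem \ref{PBW} the composite
$S(W)_{\le j}\to\gr_1Y_j\to\gr_1Y$ is injective, so $\gr_1Y_j=S(W)_{\le j}$. It follows that
$\gr_1\gr_2Y=S(W)$. The surjections $S(W)\to\gr_1U(V[x])\to\gr_1\gr_2Y$ are therefore isomorphisms.
\end{proof}

\section{Gauss Decomposition of $T(u)$}
Fix a decomposition $X=X_1\oplus\dots\oplus X_N$ into nonzero summands. Put
$V_{ij}=X_i^*\otimes X_j$, and let $\iota_i$ be the unit of $V_{ii}$. Each product
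$\mu:V_{ij}\otimes V_{jk}\to V_{ik}$ is surjective, because the evaluation map of $X_j$ is.
We write $M_{ij}$ for the block of a matrix $M$ that goes from $X_j$ to $X_i$.

Since $T(u)$ has constant term $1$, block elimination in the ring of matrices gives a unique
factorization
\[
T(u)=F(u)D(u)E(u)
\]
with $F(u)$ lower unitriangular, $D(u)$ diagonal and $E(u)$ upper unitriangular. We set
$D_i=D_{ii}$, $E_i=E_{i,i+1}$ and $F_i=F_{i+1,i}$. The coefficients of $u^{-r}$ in these series,
for $r\ge1$, are matrices $D_i^{(r)},E_i^{(r)},F_i^{(r)}$ with coefficient morphisms
\begin{equation}\label{generators}
d_i^{(r)}:V_{ii}\to Y,\qquad e_i^{(r)}:V_{i,i+1}\to Y,\qquad f_i^{(r)}:V_{i+1,i}\to Y .
\end{equation}
Each of these matrices is the corresponding block of $T^{(r)}$, plus products of two or more blocks
whose modes add up to $r$. So in $\gr_2Y$ the morphisms \eqref{generators} become the inclusions
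of $V_{ii}x^{r-1}$, $V_{i,i+1}x^{r-1}$ and $V_{i+1,i}x^{r-1}$. In block form, \eqref{inverse} is
\begin{equation}\label{blocks}
(u-v)[T_{ij}^{[1]}(u),\wt T_{kl}^{[2]}(v)]
=\delta_{jk}P\bigl(T(u)\wt T(v)\bigr)_{il}^{[2]}-\delta_{il}\bigl(\wt T(v)T(u)\bigr)_{kj}^{[2]}P .
\end{equation}

\section{Maps Between Yangians}
For an interval $I\subset\{1,\dots,N\}$, let $X_I=\bigoplus_{i\in I}X_i$. Let $T_I(u)$ be the
product of the $I\times I$ corners of $F(u)$, $D(u)$ and $E(u)$.

\begin{lemma}\label{maps}
There is a homomorphism $\psi_I:Y(\gl(X_I))\to Y$ sending $T(u)$ to $T_I(u)$, and it sends Gauss
generators to the Gauss generators with the same labels. If $I$ and $J$ are disjoint, then the
images of $\psi_I$ and $\psi_J$ commute.
\end{lemma}
\begin{proof}
If $\pi$ is an idempotent endomorphism of $X$, then $\pi\otimes\pi$ commutes with $P$. So a corner of
a solution of \eqref{RTT} is again a solution. The same is true of the relation
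\[
\wt T^{[1]}(u)\wt T^{[2]}(v)\,(u-v-P)=(u-v-P)\,\wt T^{[2]}(v)\wt T^{[1]}(u),
\]
which is equivalent to \eqref{RTT}. By triangularity, the inverse of $T_{[i,N]}(u)$ is a corner of
$\wt T(u)$, and $T_{[i,j]}(u)$ is a corner of $T_{[i,N]}(u)$. This gives $\psi_I$, and its effect on
the generators follows from the uniqueness of the factorization. By \eqref{blocks}, the
coefficients of the $[1,i-1]$ corner of $T(u)$ commute with those of the $[i,N]$ corner of
$\wt T(v)$. This gives the last assertion.
\end{proof}

\begin{remark}\label{reverse}
The matrix computations in the next section use only \eqref{RTT}, the rules $P^2=1$ and
$PM^{[1]}=M^{[2]}P$, and the fact that the projections onto the $X_i$ in one position commute with
all matrices in the other position. These facts also hold in the opposite ring, where $E(u)$ and
$F(u)$ exchange roles. Each identity we obtain therefore remains true if all products are reversed
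and the letters $E$ and $F$ are exchanged.
\end{remark}

\section{Gauss Decomposition with Two or Three Summands}
For a series $M(u)$ we abbreviate $\Delta M=M(v)-M(u)$. Note that
$\Delta M/(u-v)=\sum_{r,s\ge1}M^{(r+s-1)}u^{-r}v^{-s}$.

\begin{lemma}\label{two}
If $N=2$, then for all admissible $i,j$ we have
\begin{align}
(u-v)[D_i^{[1]}(u),D_j^{[2]}(v)]&=\delta_{ij}P\bigl(D_i^{[1]}(u)D_i^{[2]}(v)-D_i^{[1]}(v)D_i^{[2]}(u)\bigr),\label{DD}\\
(u-v)[D_i^{[1]}(u),E_j^{[2]}(v)]&=D_i^{[1]}(u)\bigl(\delta_{ij}P\,\Delta E_j^{[2]}-\delta_{i,j+1}\Delta E_j^{[2]}\,P\bigr),\label{DE}\\
(u-v)[D_i^{[1]}(u),F_j^{[2]}(v)]&=\bigl(\delta_{i,j+1}P\,\Delta F_j^{[2]}-\delta_{ij}\Delta F_j^{[2]}\,P\bigr)D_i^{[1]}(u),\label{DF}\\
(u-v)[E_i^{[1]}(u),F_j^{[2]}(v)]&=-\delta_{ij}\,\Delta\bigl(\wt D_i^{[1]}D_{i+1}^{[2]}\bigr)P,\label{EF}\\
(u-v)[E_i^{[1]}(u),E_i^{[2]}(v)]&=P\,\Delta E_i^{[1]}\,\Delta E_i^{[2]},\label{EE}\\
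(u-v)[F_i^{[1]}(u),F_i^{[2]}(v)]&=-P\,\Delta F_i^{[1]}\,\Delta F_i^{[2]}.\label{FF}
\end{align}
\end{lemma}
\begin{proof}
Write $E,F$ for $E_1,F_1$, and put $w=u-v$. We have
\[
T=\begin{pmatrix}D_1&D_1E\\FD_1&D_2+FD_1E\end{pmatrix},\qquad
\wt T=\begin{pmatrix}\wt D_1+E\wt D_2F&-E\wt D_2\\-\wt D_2F&\wt D_2\end{pmatrix}.
\]
Lemma \ref{maps} gives \eqref{DD}. In particular $a=D_1^{[1]}(u)$ and $b=\wt D_2^{[2]}(v)$ commute.
Since $(T(u)\wt T(v))_{12}=-D_1(u)\,\Delta E\,\wt D_2(v)$, the cases $(ij,kl)=(11,12)$ and $(12,22)$ of
\eqref{blocks} give
\begin{equation}\label{aux}
w[a,E^{[2]}(v)]=aP\,\Delta E^{[2]},\qquad w[E^{[1]}(u),b]=-\Delta E^{[1]}Pb .
\end{equation}
The first is \eqref{DE} for $i=1$. To get the case $i=2$, multiply the second on both sides by
$b^{-1}$, and then exchange the two positions and the two variables. Remark \ref{reverse} now gives
\eqref{DF}.

Next take $(ij,kl)=(12,21)$. The right side of \eqref{blocks} is
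$\bigl(a\wt D_1^{[1]}(v)-bD_2^{[2]}(u)\bigr)P+\Omega$, where
\[
\Omega=a\,\Delta E^{[1]}Pb\,F^{[2]}(v)+b\,\Delta F^{[2]}Pa\,E^{[1]}(u).
\]
The left side is $-w[aE^{[1]}(u),bF^{[2]}(v)]$. By \eqref{aux} and \eqref{DF} this equals
$-wab[E^{[1]}(u),F^{[2]}(v)]+\Omega$. Cancelling $\Omega$ and multiplying by $(ab)^{-1}$ gives
\eqref{EF}.

Finally, the case $(12,12)$ says that $aE^{[1]}(u)$ commutes with $E^{[2]}(v)b$. Use \eqref{aux} to
move $a$ to the left and $b$ to the right, and cancel them:
\[
E^{[1]}(u)E^{[2]}(v)=\bigl(E^{[2]}(v)-w^{-1}P\,\Delta E^{[2]}\bigr)\bigl(E^{[1]}(u)+w^{-1}\Delta E^{[1]}P\bigr).
\]
Set $G=[E^{[1]}(u),E^{[2]}(v)]-w^{-1}P\,\Delta E^{[1]}\Delta E^{[2]}=\sum_{s\ge1}G_s(u)v^{-s}$.
The last equation rearranges to
\[
(u-v-P)\,G=-P[E^{[1]}(u),E^{[2]}(u)].
\]
The right side does not involve $v$, so $G_{s+1}=(u-P)^sG_1$ for all $s$. No $G_s$ contains a
positive power of $u$, and this forces $G_1=0$. Hence $G=0$, which is \eqref{EE}.
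Remark \ref{reverse} gives \eqref{FF}.
\end{proof}

\begin{lemma}\label{three}
If $N=3$, then \eqref{EF} holds for $i\ne j$, and for $i=1$ we have
\begin{align}
[E_i^{(2)[1]},E_{i+1}^{(1)[2]}]-[E_i^{(1)[1]},E_{i+1}^{(2)[2]}]&=E_i^{(1)[1]}PE_{i+1}^{(1)[2]},\label{EE2}\\
[F_i^{(2)[1]},F_{i+1}^{(1)[2]}]-[F_i^{(1)[1]},F_{i+1}^{(2)[2]}]&=-F_{i+1}^{(1)[2]}PF_i^{(1)[1]}.\label{FF2}
\end{align}
\end{lemma}
\begin{proof}
The coefficients of $E_1=T_{11}^{-1}T_{12}$ commute with those of
$F_2=-(\wt T_{33})^{-1}\wt T_{32}$, by \eqref{blocks}. Now put $\tau=T^{(1)}$. Then
$E_i^{(1)}=\tau_{i,i+1}$, and
\[
E_1^{(2)}=T_{12}^{(2)}-\tau_{11}\tau_{12},\qquad
E_2^{(2)}=T_{23}^{(2)}-\tau_{22}\tau_{23}-\tau_{21}\tau_{13}.
\]
When $\min(r,s)=1$, relation \eqref{modes} reads
\[
[T_{ij}^{(r)[1]},T_{kl}^{(s)[2]}]=\delta_{jk}PT_{il}^{(r+s-1)[2]}-\delta_{il}T_{kj}^{(r+s-1)[2]}P .
\]
Hence the two commutators in \eqref{EE2} are $P(T_{13}^{(2)}-\tau_{11}\tau_{13})^{[2]}$ and
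$P(T_{13}^{(2)}-\tau_{11}\tau_{13}-\tau_{12}\tau_{23})^{[2]}$. Their difference is
$\tau_{12}^{[1]}P\tau_{23}^{[2]}$, as required. The other assertions follow from Remark \ref{reverse}.
\end{proof}

\section{Gauss Decomposition of $Y(\gl(X))$}\label{secmain}
We return to arbitrary $N$.

\begin{lemma}\label{hold}
Relations \eqref{DD}--\eqref{FF}, \eqref{EE2} and \eqref{FF2} hold in $Y$ for all admissible $i,j$.
\end{lemma}
\begin{proof}
Attach the interval $\{i\}$ to $D_i$, and $\{i,i+1\}$ to $E_i$ and $F_i$. If the two intervals in a
relation are disjoint, it follows from Lemma \ref{maps}. Otherwise their union $I$ has at most three
elements, and we apply $\psi_I$ to \eqref{RTT}, Lemma \ref{two} or Lemma \ref{three}.
\end{proof}

An object $Z$ is \emph{invertible} if $Z\otimes Z'\cong\one$ for some $Z'$. The symmetry of
$Z\otimes Z$ is then a scalar $\pm1$, and we call $Z$ an \emph{odd line} if this scalar equals $-1$.
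(When $p=2$ every invertible object is an odd line.) The next lemma is what removes most of the Serre
relations.

\begin{lemma}\label{noninv}
Let $Z\in\cC$ be nonzero and not invertible, and let $M\in\cC$. Suppose that
$\phi,\chi:Z\otimes M\to\cA$ satisfy
\[
\phi(z,m)\langle\zeta,z'\rangle=\chi(z',m)\langle\zeta,z\rangle
\qquad(z,z'\in Z,\ \zeta\in Z^*,\ m\in M).
\]
Then $\phi=\chi=0$.
\end{lemma}
\begin{proof}
Replacing the target by $\cA\otimes M^*$, we may assume $M=\one$. Restrict $z'\otimes\zeta$ to the
kernel of the evaluation map $Z\otimes Z^*\to\one$. The left side vanishes, so $\chi\otimes1_{Z^*}$
kills this kernel. Thus $(\mathrm{im}\,\chi)\otimes Z^*$ is a quotient of $\one$. It cannot be $\one$,
since $Z^*$ is not invertible. So $\chi=0$, and by symmetry $\phi=0$.
\end{proof}

\begin{theorem}\label{presentation}
Let $X=X_1\oplus\dots\oplus X_N$ be a decomposition into nonzero summands in a symmetric tensor
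category of any characteristic. Then $Y(\gl(X))$ is the algebra with generators
\eqref{generators} and the following defining relations, in which $e_i=e_i^{(1)}$ and $f_i=f_i^{(1)}$.
\begin{enumerate}
\item[(a)] Relations \eqref{DD}--\eqref{FF}, \eqref{EE2} and \eqref{FF2}.
\item[(b)] The commutators $[e_i,e_j]$ and $[f_i,f_j]$ vanish if $|i-j|>1$. The commutators
$[e_i,e_{i+1}]$ and $[f_{i+1},f_i]$ vanish on the kernel of $\mu$.
\item[(c)] For those $1\le i\le N-2$ such that $X_{i+1}$ is invertible,
\[
[e_i,[e_i,e_{i+1}]]=0,\qquad[e_{i+1},[e_{i+1},e_i]]=0,
\]
and the same with $f$ in place of $e$.
\item[(d)] For those $2\le i\le N-2$ such that $X_i^*\otimes X_{i+1}$ is an odd line,
\[
[\,[e_{i-1},e_i],[e_i,e_{i+1}]\,]=0,
\]
and the same with $f$ in place of $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\widehat Y$ be the algebra so presented. Relations (a) hold in $Y$ by Lemma \ref{hold}.
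Relations (b)--(d) hold because $e_i$ and $f_i$ are restrictions of $t^{(1)}$, which satisfies
\eqref{linear} exactly. So there is a homomorphism $\widehat Y\to Y$. Filter $\widehat Y$ by giving
the generators of mode $r$ the degree $r-1$, and let $\cA=\gr\widehat Y$. It suffices to prove that
$\cA\to\gr_2Y$ is an isomorphism.

For $r\ge0$, let $d_i^r,e_i^r,f_i^r$ be the images in $\cA$ of the generators of mode $r+1$.
Dividing \eqref{DD}--\eqref{FF} by $u-v$ and taking leading terms in (a), we find
\begin{align}
[d_i^r(y),g^s(y')]&=g^{r+s}(yy'-y'y)\qquad(g=d_j,e_j,f_j),\label{g1}\\
[e_i^r(y),f_j^s(y')]&=\delta_{ij}\bigl(d_i^{r+s}(yy')-d_{i+1}^{r+s}(y'y)\bigr),\label{g2}\\
[e_i^r,e_i^s]&=0,\qquad [e_i^1,e_{i+1}^0]=[e_i^0,e_{i+1}^1],\label{g3}
\end{align}
together with \eqref{g3} for the $f$'s. By \eqref{g1} and \eqref{g2} we have $\cA=\cA^-\cA^0\cA^+$,
where the three factors are the subalgebras generated by the $f$'s, $d$'s and $e$'s.
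Also by \eqref{g1}, the derivations $h_i^q=\ad\bigl(d_1^q(\iota_1)+\dots+d_i^q(\iota_i)\bigr)$ of $\cA$
satisfy
\[
h_i^q\,e_j^r=\delta_{ij}\,e_j^{r+q}.
\]
Apply them to (b) and \eqref{g3}. We see that $[e_i^r,e_j^s]=0$ for $|i-j|>1$, and that
$[e_i^r,e_{i+1}^s]$ depends only on $r+s$ and kills $\ker\mu$.

Now consider an iterated commutator of $e_i^{r_i},\dots,e_{j-1}^{r_{j-1}}$, taken in this order.
Non-adjacent factors commute, so by the Jacobi identity it is independent of the bracketing. As any
adjacent pair may be bracketed first, it depends only on $r=r_i+\dots+r_{j-1}$, and it kills the kernel
of each adjacent product. By exactness of $\otimes$, the sum of these kernels is the kernel of the
surjection $V_{i,i+1}\otimes\dots\otimes V_{j-1,j}\to V_{ij}$. So the commutator induces a morphism
$e_{ij}^r:V_{ij}\to\cA$. Note that $h_k^qe_{ij}^r$ is $e_{ij}^{r+q}$ if $i\le k<j$, and is zero
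otherwise. We claim that
\begin{equation}\label{claim}
[e_{ij}^r(y),e_{kl}^s(y')]=\delta_{jk}\,e_{il}^{r+s}(yy')-\delta_{il}\,e_{kj}^{r+s}(y'y).
\end{equation}
We may assume $i\le k$. For $j\le k$ the claim is immediate from the construction. To deal with
$k<j$ we first prove
\begin{equation}\label{inside}
[e_k^r,e_{ij}^s]=0\qquad\text{for } i\le k<j .
\end{equation}
If $j=i+1$, this is \eqref{g3}. If $j>i+1$, it is enough to treat $r=s=0$. Indeed, applying
$h_{k'}^s$ with $i\le k'<j$ and $k'\ne k$ then gives $[e_k^0,e_{ij}^s]=0$ for all $s$, and applying
$h_k^r$ gives $[e_k^r,e_{ij}^s]=-[e_k^0,e_{ij}^{r+s}]=0$. We omit the superscript $0$ and distinguish
three cases, relabelling in the first two so that $i=1$.

\medskip\noindent\emph{Case 1: $j=i+2$.}
If $X_2$ is invertible, \eqref{inside} follows from (c) and the surjectivity of $\mu$. Suppose it is
not. By \eqref{g3}, the expression $[e_1(\xi\otimes x),[e_1(\xi'\otimes x'),e_2(\eta\otimes z)]]$ is
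symmetric in its first two arguments. That is,
\[
\langle\eta,x'\rangle\,[e_1(\xi\otimes x),e_{13}(\xi'\otimes z)]
=\langle\eta,x\rangle\,[e_1(\xi'\otimes x'),e_{13}(\xi\otimes z)].
\]
Lemma \ref{noninv} with $Z=X_2$ gives $[e_1,e_{13}]=0$. The same argument for $[e_2,[e_2,e_1]]$, with
$Z=X_2^*$, gives $[e_2,e_{13}]=0$.

\medskip\noindent\emph{Case 2: $j=i+3$ and $k=i+1$.}
Put $\phi=[e_2,e_{14}]$, and write
\[
\alpha=e_1(\xi\otimes x),\quad \beta=e_2(y),\quad\beta'=e_2(y'),\quad\gamma=e_3(\zeta\otimes z).
\]
We regard $x\otimes\zeta$ as a variable in $V_{23}^*$. By Case 1, $\beta$ commutes with
$[\alpha,\beta']$ and with $[\beta',\gamma]$. Hence
\[
[[\alpha,\beta'],[\beta,\gamma]]=[\beta,[[\alpha,\beta'],\gamma]]
=\langle x\otimes\zeta,y'\rangle\,\phi(y,\xi\otimes z).
\]
If $V_{23}$ is an odd line, (d) now gives $\phi=0$. Otherwise apply $\ad\beta\ad\beta'$ to the relation
$[\alpha,\gamma]=0$, to get
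\[
\langle x\otimes\zeta,y'\rangle\,\phi(y,\xi\otimes z)+\langle x\otimes\zeta,y\rangle\,\phi(y',\xi\otimes z)=0 .
\]
If $V_{23}$ is not invertible, then $\phi=0$ by Lemma \ref{noninv}. If it is invertible but not an odd
line, then $p\ne2$ and the equation reads $2\phi=0$.

\medskip\noindent\emph{Case 3: the general case.}
Let $i'=\max(i,k-1)$ and $j'=\min(j,k+2)$. The image of $e_{ij}$ lies in the subalgebra generated by
$e_{i'j'}$ and the $e_l$ with $|l-k|>1$. By Cases 1 and 2 and by (b), $e_k$ commutes with all of these.

\medskip
This proves \eqref{inside}. It follows that $e_{ij}^r$ and $e_{kl}^s$ commute whenever one of the
intervals $[i,j]$, $[k,l]$ contains the other. The only remaining case of \eqref{claim} is $i<k<j<l$.
There
\[
[e_{ij}^r(y),e_{kl}^s(y'y'')]=[e_{ij}^r(y),[e_{kj}^0(y'),e_{jl}^s(y'')]]
=[e_{kj}^0(y'),e_{il}^{r+s}(yy'')]=0,
\]
which suffices because $\mu$ is surjective.

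Write $V=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$ for the decomposition into the $V_{ij}$ with
$i>j$, $i=j$ and $i<j$. By \eqref{claim}, $\cA^+$ is a quotient of $U(\mathfrak n^+[x])$. The same
argument, with the summands taken in reverse order, shows that $\cA^-$ is a quotient of
$U(\mathfrak n^-[x])$. By \eqref{g1}, $\cA^0$ is a quotient of $U(\mathfrak l[x])$. So we have maps
\[
U(\mathfrak n^-[x])\otimes U(\mathfrak l[x])\otimes U(\mathfrak n^+[x])
\twoheadrightarrow\cA\to\gr_2Y=U(V[x]),
\]
whose composite is multiplication. The object $S(\mathfrak n^-[x])\otimes S(\mathfrak l[x])\otimes
S(\mathfrak n^+[x])=S(W)$ surjects onto $\gr_1$ of the left side, and maps isomorphically to $\gr_1$ of
the right side by Corollary \ref{loop}. So the composite is an isomorphism, and hence so is
$\cA\to\gr_2Y$.
\end{proof}

\begin{remark}
Let $X=\mathbb C^{m|n}$, split into lines in the standard order. The kernels in (b) are then zero, and
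(d) occurs only for $i=m$. We recover \cite[Theorem 3]{Gow}, with each family of relations between
$e$'s (or $f$'s) of different indices cut down to its lowest member. At the other extreme, if none of
$X_2,\dots,X_{N-1}$ is invertible, then both (c) and (d) are empty.
\end{remark}

\begin{remark}
If $p\ne2$, finitely many relations among the $e$'s, and among the $f$'s, are enough. After dividing
\eqref{EE} and \eqref{FF} by $u-v$, one need only keep the coefficients of $u^{-1}v^{-1}$ and
$u^{-1}v^{-2}$. Indeed, \eqref{EE} was used only to obtain $[e_i^r,e_i^s]=0$. If this commutator is
encoded by the monomial $z_1^rz_2^s$, then $h_i^q$ acts as multiplication by $z_1^q+z_2^q$. For
$p\ne2$ these power sums generate the symmetric polynomials, over which $1$ and $z_2$ span
$\Bbbk[z_1,z_2]$.
\end{remark}

\section{The Quantum Berezinian and the $p$-Centre}\label{secBer}
The central series of \cite{Naz,BT,CH} are written in terms of a basis of $X$. In their place we give a
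single construction, which quantizes an arbitrary function of a matrix.

Let $\mathfrak m\subset S(V)$ be the ideal generated by the coefficients of $A-1$. Write
$\cP=\gr_1Y=S(W)$, and let $\cT(u)=1+\sum_r\cT^{(r)}u^{-r}$, where $\cT^{(r)}$ is the generic matrix of
$V_r$. The \emph{symbol} of an element with $\deg_1\le r$ is its image in the $r$th component of $\cP$.

\begin{proposition}\label{theta}
There is a series $\theta=\sum_{r\ge0}\theta_ru^{-r}$ of morphisms $\theta_r:S(V)\to Y$ with the
following properties.
\begin{enumerate}
\item[(i)] We have $\deg_1\theta_r(f)\le r$, and the symbol of $\theta_r(f)$ is the coefficient of
$u^{-r}$ in $f(\cT(u))$.
\item[(ii)] We have $\theta_r(\mathfrak m^k)=0$ for $r<k$.
\item[(iii)] For all $f\in S(V)$,
\begin{equation}\label{master}
(u-v)[\theta(f),T(v)]=\theta(A\,\nabla f)\,T(v)-T(v)\,\theta(\nabla f\,A).
\end{equation}
\end{enumerate}
\end{proposition}
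\begin{proof}
Let $\mathcal R$ be the ring of matrices over $Y$ on $X^{\otimes(k+1)}$, with positions numbered
$0,1,\dots,k$. We work in $\mathcal R\otimes\Bbbk S_k$, expanding all series in $u^{-1}$. Let
$s_i=(i\;i+1)$ and $x_i=\sum_{j<i}(j\;i)$ in $\Bbbk S_k$. The Jucys--Murphy elements $x_i$ commute with
one another, $s_i$ commutes with $x_j$ for $j\ne i,i+1$, and $s_ix_{i+1}=x_is_i+1$. Let
$P_\sigma\in\mathcal R$ be the operator of a permutation $\sigma$, and write $P_{ij}=P_{(i\,j)}$ and
$P_i=P_{s_i}$. The map
\[
\varepsilon:\mathcal R\otimes\Bbbk S_k\to\mathcal R,\qquad M\otimes\sigma\mapsto MP_\sigma^{-1},
\]
is the projection onto $\mathcal R$ along the left ideal $L$ generated by the elements $P_i-s_i$. Put
\[
\mathbb T=T^{[1]}(u-x_1)\cdots T^{[k]}(u-x_k),\qquad T_{(k)}=\varepsilon(\mathbb T).
\]

Let $g=T^{[i]}(u-x_i)T^{[i+1]}(u-x_{i+1})$. Treating the $x$'s for the moment as indeterminates, let $g'$
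be the result of exchanging $x_i$ and $x_{i+1}$ in $g$, and let $g''=(g-g')/(x_{i+1}-x_i)$. Relation
\eqref{RTT} says that $P_ig=g'P_i+g''$. The relations in $\Bbbk S_k$ give $s_ig=g's_i+g''$. Therefore
$(P_i-s_i)g=g'(P_i-s_i)$, and so $L\mathbb T\subset L$. In particular
\[
P_iT_{(k)}-T_{(k)}P_i=\varepsilon\bigl((P_i-s_i)\mathbb T\bigr)=0 .
\]
This means that the coefficient morphisms $V^{\otimes k}\to Y$ of the series $T_{(k)}$ factor through
$S^k(V)$. So we may define $\theta$ by
\[
\theta(1)=1,\qquad\theta(A^{[1]}\cdots A^{[k]})=T_{(k)} .
\]

Expand $\mathbb T$ into monomials in the matrices $T^{(r)[i]}$ and the transpositions, using
\[
T^{[i]}(u-x_i)=1+\sum_{r\ge1,\,q\ge0}\binom{r+q-1}{q}T^{(r)[i]}x_i^q\,u^{-r-q}.
\]
A monomial containing a transposition does not contribute to the symbol, which proves (i). Call the set
of positions occurring in a monomial its support. A monomial in the coefficient of $u^{-r}$ has support
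of size at most $r$. For $I\subset\{1,\dots,k\}$, the series $\theta(\prod_{i\in I}A^{[i]})$ is the image
under $\varepsilon$ of the sum of the monomials supported in $I$. By inclusion and exclusion, only
monomials of full support contribute to $\theta\bigl(\prod_{i=1}^k(A^{[i]}-1)\bigr)$. This proves (ii).

For (iii), put $w=u-v$, $R_i=1-P_{i0}(w-x_i)^{-1}$ and $Q_k=P_{10}+\dots+P_{k0}$. Repeated use of
\eqref{RTT} gives
\begin{equation}\label{fused}
R_1\cdots R_k\,\mathbb T\,T^{[0]}(v)=T^{[0]}(v)\,\mathbb T\,R_1\cdots R_k .
\end{equation}
We show by induction on $k$ that $R_1\cdots R_k\equiv1-Q_kw^{-1}$ modulo $L$. Since $R_k$ commutes with
$P_i-s_i$ for $i\le k-2$, the induction hypothesis gives $R_1\cdots R_k\equiv(1-Q_{k-1}w^{-1})R_k$.
Using $P_{i0}P_{k0}=P_{k0}P_{ik}$, we find
\[
(1-Q_kw^{-1})-(1-Q_{k-1}w^{-1})R_k=\frac{P_{k0}}{w(w-x_k)}\sum_{i<k}\bigl((i\;k)-P_{ik}\bigr)\in L,
\]
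which completes the induction. Now $L$ is stable under right multiplication by $\mathbb T$,
$T^{[0]}(v)$ and $Q_k$. So applying $\varepsilon$ to \eqref{fused} gives
\[
w[T_{(k)},T^{[0]}(v)]=Q_kT_{(k)}T^{[0]}(v)-T^{[0]}(v)T_{(k)}Q_k .
\]
If the gradient is placed in position $0$, then $\nabla A^{[i]}=P_{i0}$. For $f=A^{[1]}\cdots A^{[k]}$ it
follows that $A^{[0]}\nabla f=Q_kf$ and $\nabla f\,A^{[0]}=fQ_k$. Thus the last display is \eqref{master}.
\end{proof}

By (ii), $\theta$ extends to formal power series in $A-1$, and \eqref{master} remains valid for them.
We now turn MacMahon's formula for the determinant into a definition. Put $a=1-A$, and let $\chi_k$ be
the trace of the matrix $S^ka$ on $S^kX$. This is a morphism $\one\to\mathfrak m^k$. Set
\[
\Ber(A)=\Bigl(\sum_{k\ge0}\chi_k\Bigr)^{-1}.
\]
For a superspace this is the usual Berezinian.

\begin{lemma}\label{gradBer}
In every characteristic, $\nabla\Ber(A)=\Ber(A)\,A^{-1}$.
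\end{lemma}
\begin{proof}
Let $\mathsf m:X\otimes S^{k-1}X\to S^kX$ be the product, and let $\mathsf s:S^kX\to X\otimes S^{k-1}X$
be the derivation $\dd$ of $S(X)$. The derivative of $S^ka$ is
$\mathsf m(\dd a\otimes S^{k-1}a)\mathsf s$. Hence $\dd\chi_k=\tr(G_k\,\dd a)$, where $G_0=0$ and $G_k$ is
the partial trace
\[
G_k=\tr_{S^{k-1}X}\bigl((1\otimes S^{k-1}a)\,\mathsf{sm}\bigr).
\]
The Leibniz rule says that $\mathsf{sm}=1+(1\otimes\mathsf m)(P\otimes1)(1\otimes\mathsf s)$, and we have
$(S^{k-1}a)\mathsf m=\mathsf m(a\otimes S^{k-2}a)$. Moving $\mathsf m$ around the trace gives
\begin{align*}
G_k&=\chi_{k-1}+\tr_{X\otimes S^{k-2}X}\bigl((1\otimes a\otimes S^{k-2}a)(P\otimes1)(1\otimes\mathsf{sm})\bigr)\\
&=\chi_{k-1}+\tr_2\bigl(a^{[2]}PG_{k-1}^{[2]}\bigr)=\chi_{k-1}+G_{k-1}a .
\end{align*}
So $\sum_kG_k=(\sum_k\chi_k)(1-a)^{-1}$. The lemma follows, since $\dd a=-\dd A$.
\end{proof}

For an ind-object $M$, let $K(M)$ be the kernel of $\dd:S(M)\to M\otimes S(M)$. It is a graded
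subalgebra, functorial in $M$ and stable under translations. Exactness of $\otimes$ gives
\begin{equation}\label{Ksum}
K(M\oplus M')=K(M)\otimes K(M').
\end{equation}
The composite of $\dd$ with multiplication acts on $S^kM$ as the scalar $k$. So $K(M)$ is concentrated in
degrees divisible by $p$, and $K(M)=\one$ if $p=0$.

\begin{defn}
The \emph{quantum Berezinian} is the series $b(u)=\theta(\Ber)=1+\sum_{r\ge1}b_ru^{-r}$, with coefficients
$b_r:\one\to Y$. The \emph{$p$-centre} $Z_p$ is the subalgebra of $Y$ generated by all $\theta_r(K(V))$.
\end{defn}

Let $Z$ be the centre of $Y$, that is, the largest subobject for which the commutator $Z\otimes Y\to Y$
vanishes. Write $\beta(u)=\Ber(\cT(u))=1+\sum_r\beta_ru^{-r}$, so that $\beta_r$ is the symbol of $b_r$.

\begin{proposition}\label{central}
For every $X$, the elements $b_r$ and the subalgebra $Z_p$ lie in $Z$. Moreover $\gr_1Z_p\supset K(W)$.
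\end{proposition}
\begin{proof}
If $f\in K(V)$, the right side of \eqref{master} is zero. If $f=\Ber$, then Lemma \ref{gradBer} turns
\eqref{master} into $(u-v-1)[b(u),T(v)]=0$. This proves centrality.

By \eqref{Ksum}, it remains to show that $\gr_1Z_p$ contains the component $K^k(V_r)$ of polynomial degree
$k$, for all $r$ and $k\ge1$. We use induction on $k$. Let $f\in K^k(V)$. Then $f(A-1)\in K(V)$, so the
coefficient of $u^{-rk}$ in $f(\sum_j\cT^{(j)}u^{-j})$ belongs to $\gr_1Z_p$. By functoriality and
\eqref{Ksum}, this coefficient is a sum of terms in the objects $\bigotimes_jK^{k_j}(V_j)$, where
$\sum k_j=k$ and $\sum jk_j=rk$. The term with $k_r=k$ is $f(\cT^{(r)})$. In every other term all $k_j$ are
less than $k$, so these terms lie in $\gr_1Z_p$ by induction.
\end{proof}

\section{The Centre of $Y(\gl(X))$}
For $p>0$, let $\sigma$ be the cyclic permutation of a $p$th tensor power, and let
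$\nu=1+\sigma+\dots+\sigma^{p-1}$.

\begin{defn}\label{nondeg}
Let $p>0$. We call $X$ \emph{nondegenerate} if $\iota^{\otimes p}:\one\to V^{\otimes p}$ does not factor
through the image of $\nu$.
\end{defn}

If $\iota$ has a left inverse $\lambda$, then $\lambda^{\otimes p}$ kills the image of $\nu$ but not
$\iota^{\otimes p}$. So $X$ is nondegenerate if $\dim X\ne0$, or if $\cC$ is semisimple. Exact symmetric
tensor functors preserve degeneracy. Hence every $X$ is nondegenerate when $\cC$ admits such a functor to a
semisimple category. By \cite{CEO} this covers all Frobenius exact categories of moderate growth, since
they admit such a functor to $\Ver_p$.

Degenerate objects do exist. Let $p=2$, and let $\Ver_4^+$ be the category of vector spaces with a
differential $x\mapsto x'$ and the symmetry $x\otimes y\mapsto y\otimes x+y'\otimes x'$. If $X$ is the
two-dimensional indecomposable object, then $V$ is acyclic. So $\iota=y'$ for some vector $y$, and
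$\nu(y\otimes y)=\iota\otimes\iota$. Central elements of $U(\gl(X))$ in this category are constructed in
\cite{SHu}.

\begin{lemma}\label{poisson}
Let $\cK\subset\cP$ be the subalgebra of those $f$ for which $\dd f$ is a finite sum
$\sum_s(\partial_sf)\,\dd\beta_s$ with $\partial_sf\in\cP$.
\begin{enumerate}
\item[(i)] The coefficients $\partial_sf$ are unique, and $\gr_1Z\subset\cK$.
\item[(ii)] The $\partial_s$ are commuting derivations of $\cK$.
\item[(iii)] If $p>0$ and $X$ is nondegenerate, then $\partial_s^p=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nabla_r$ be the gradient with respect to $\cT^{(r)}$. We identify $W\otimes\cP$ with the module of
matrix polynomials in $v$ over $\cP$, so that $\dd f$ becomes $G_f=\sum_r\nabla_rf\,v^{r-1}$. Write
$(\ )_+$ for the polynomial part of a Laurent series in $v^{-1}$. The map
\[
\Phi:G\mapsto\bigl(\beta(v)^{-1}\cT(v)G\bigr)_+
\]
is a $\cP$-linear automorphism of $W\otimes\cP$, with inverse $G\mapsto(\beta(v)\cT(v)^{-1}G)_+$. By
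Lemma \ref{gradBer} we have $G_{\beta_s}=(v^{s-1}\beta(v)\cT(v)^{-1})_+$. So $\Phi(\dd\beta_s)$ is the scalar
matrix $v^{s-1}$, that is, the copy $c_s:\one\to V_s$ of $\iota$. Let $C\subset W$ be the direct sum of the
images of the $c_s$. Then $\cK$ is the preimage of $C\otimes\cP$ under $\Phi\dd$, and
$\Phi(\dd f)=\sum_sc_s\otimes\partial_sf$. This proves uniqueness.

The commutator of $Y$ induces a Poisson bracket of degree $-1$ on $\cP$, with
\[
(u-v)\{\cT^{[1]}(u),\cT^{[2]}(v)\}=P\bigl(\cT^{[1]}(u)\cT^{[2]}(v)-\cT^{[1]}(v)\cT^{[2]}(u)\bigr).
\]
Expand $(u-v)^{-1}$ in powers of $u^{-1}$. The coefficient of $u^{-r}$ in $\cT(u)/(u-v)$ is then
$(v^{r-1}\cT(v))_+$, so the chain rule gives
\[
\{f,\cT(v)\}=H\,\cT(v)-\cT(v)\,H',\qquad H=(\cT(v)G_f)_+,\quad H'=(G_f\cT(v))_+ .
\]
If $f\in\gr_1Z$, this bracket vanishes. The polynomials $H$ and $H'$ involve only finitely many of the
$\cT^{(s)}$. Differentiating with respect to $\cT^{(s)}$ for large $s$ gives $H^{[1]}P=PH'^{[1]}$, that is,
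$H\otimes1=1\otimes H'$. Projecting the first factor to $V/\iota(\one)$, we see that $H$ is a scalar matrix.
Then so is $\Phi(\dd f)=(\beta(v)^{-1}H)_+$, and (i) is proved.

For (ii), let $\dd^k:\cP\to W^{\otimes k}\otimes\cP$ be the iterated derivative, which takes values in
symmetric tensors. For $f\in\cK$ we have
\[
\dd^2f=\sum_s\dd(\partial_sf)\otimes\dd\beta_s+\sum_s(\partial_sf)\,\dd^2\beta_s .
\]
So the first sum is symmetric. Applying $\Phi\otimes\Phi$, we find that
$\sum_s\Phi\dd(\partial_sf)\otimes c_s$ is a symmetric element of $W\otimes C\otimes\cP$. It therefore lies in
$C\otimes C\otimes\cP$. This shows that $\partial_sf\in\cK$ and that
$\partial_t\partial_sf=\partial_s\partial_tf$. The Leibniz rule follows from uniqueness.

For (iii), note that $\dd^p$ of a product is a sum over ordered $p$-tuples of distinct factors, and that
$\sigma$ permutes these tuples freely. So the image of $\dd^p$ lies in $J=\nu(W^{\otimes p})\otimes\cP$. By (ii)
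and repeated differentiation,
\[
\dd^pf=\sum\Bigl(\prod_B\partial_{s_B}\Bigr)f\cdot\bigotimes_B\dd^{|B|}\beta_{s_B}.
\]
The sum is over partitions of $\{1,\dots,p\}$ into blocks $B$ with labels $s_B\ge1$, and the factor belonging
to $B$ is placed in the positions $B$. The cycle $\sigma$ permutes the terms, and each free orbit contributes
an element of $J$. Since $p$ is prime, a labelled partition fixed by $\sigma$ either has a single block, or
consists of singletons with equal labels. The terms of the first kind lie in $J$, because $\dd^p\beta_s$ does.
Hence
\[
\sum_s(\partial_s^pf)\,(\dd\beta_s)^{\otimes p}\in J .
\]
Apply $\Phi^{\otimes p}$ and then project onto $V_s^{\otimes p}\otimes\cP$. Both maps commute with $\sigma$, so
$\iota^{\otimes p}\otimes\partial_s^pf\in\nu(V^{\otimes p})\otimes\cP$. By nondegeneracy the map
$\one\to V^{\otimes p}/\nu(V^{\otimes p})$ is nonzero, and hence injective. Thus $\partial_s^pf=0$.
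\end{proof}

\begin{theorem}\label{centre}
Let $Z$ be the centre of $Y(\gl(X))$.
\begin{enumerate}
\item[(a)] If $p=0$, then $Z$ is the polynomial algebra $\Bbbk[b_1,b_2,\dots]$.
\item[(b)] If $p>0$ and $X$ is nondegenerate, then $Z$ is generated by $Z_p$ and $b_1,b_2,\dots$, and
\begin{equation}\label{grZ}
\gr_1Z=\bigoplus_{0\le k_s<p}K(W)\,\beta_1^{k_1}\beta_2^{k_2}\cdots,
\end{equation}
where almost all $k_s$ are zero.
\item[(c)] If $p>0$ and $X$ is degenerate, then $\gr_1Z$ strictly contains the right side of \eqref{grZ}.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z'$ be the subalgebra generated by $Z_p$ and the $b_r$. By Proposition \ref{central} and
Lemma \ref{poisson},
\begin{equation}\label{chain}
K(W)[\beta_1,\beta_2,\dots]\subset\gr_1Z'\subset\gr_1Z\subset\cK .
\end{equation}
The commuting derivations $\partial_s$ satisfy $\partial_s\beta_t=\delta_{st}$, their common kernel is $K(W)$,
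and $\partial_s$ lowers $\deg_1$ by $s$. In cases (a) and (b), put
\[
\Pi_s=\sum_j\frac{(-\beta_s)^j}{j!}\,\partial_s^j ,
\]
where $j$ runs over all non-negative integers in case (a), and over $0\le j<p$ in case (b). Using
$\partial_s^p=0$ in case (b), we obtain Taylor's formula
\[
\partial_s\Pi_s=0,\qquad f=\sum_j\frac{\beta_s^j}{j!}\,\Pi_s(\partial_s^jf)\qquad(f\in\cK).
\]
Apply it for $s=1,2,\dots,\deg_1f$ in turn. This shows that $\cK$ is the sum of the subobjects
$K(W)\beta_1^{k_1}\beta_2^{k_2}\cdots$, with $k_s<p$ in case (b). These monomials are independent over $K(W)$,
as one sees by applying $\prod_s\partial_s^{k_s}$ for a maximal exponent occurring in a relation. So all the
inclusions in \eqref{chain} are equalities, and $Z'=Z$. This proves (b). It also proves (a), since
$K(W)=\one$ when $p=0$.

Suppose now that $X$ is degenerate. Then there are a surjection $q:U\to\one$ and a morphism
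$y:U\to V^{\otimes p}$ with $\nu y=\iota^{\otimes p}q$. Let $g:U\to S^pV$ be induced by $y$. Since $\dd g$ is
the image of $\nu y$ in $V\otimes S^{p-1}V$, we have $\nabla g=q\,(\tr A)^{p-1}\cdot1$.

Whenever $f\in\mathfrak m^j$ has a scalar gradient $\nabla f=f'\cdot1$, the coefficient of $u^{1-j}$ in
\eqref{master} reads
\[
[\theta_j(f),T(v)]=[\theta_{j-1}(f'),T(v)],
\]
by Proposition \ref{theta}(ii). Taking $f=(\tr(A-1))^j$, we see by induction on $j$ that $\theta_j(f)$ is
central. Taking $f=g(A-1)$ and $j=p$, we then see that $\theta_p(f)$ is central. Its symbol $g(\cT^{(1)})$
therefore lies in $\gr_1Z$. As $\beta_1=\tr\cT^{(1)}$, we have $\partial_1g(\cT^{(1)})=q\beta_1^{p-1}$, and so
$\partial_1^pg(\cT^{(1)})=(p-1)!\,q\ne0$. But $\partial_1^p$ vanishes on the right side of \eqref{grZ}.
Together with \eqref{chain}, this proves (c).
\end{proof}

The proof uses only the centrality and the symbols of the $b_r$. For $X=\mathbb C^{m|n}$, Nazarov's series is
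central and has the same symbols, so part (a) contains \cite[Theorem 4]{Gow}. In the Verlinde category part (b)
becomes completely explicit.

\begin{corollary}
Let $X$ be a nonzero object of $\Ver_p$ whose simple summands have multiplicities $n_1,\dots,n_{p-1}$. Then the
centre of $Y(\gl(X))$ is an ordinary polynomial algebra. For each $r\ge1$ it has the generator $b_r$ of degree
$r$, and $n_1^2+\dots+n_{p-1}^2-1$ generators of degree $pr$ lying in $Z_p$.
\end{corollary}
\begin{proof}
Every simple object $L\not\cong\one$ of $\Ver_p$ satisfies $S^pL=0$ \cite{EOV}, so $K(L)=\one$. Also
$K(\one)=\Bbbk[z^p]\subset\Bbbk[z]$. The space $\mathrm{Hom}(\one,V_r)\cong\mathrm{End}(X)$ has dimension
$\sum n_i^2$; choose a basis of it containing $c_r=\tr\cT^{(r)}$. By \eqref{Ksum}, $K(W)$ is the polynomial
algebra on the $p$th powers of all these basis elements. Now $\beta_r-c_r$ involves only
$V_1,\dots,V_{r-1}$, so we may replace each generator $c_r^p$ by $\beta_r^p$. By \eqref{grZ}, $\gr_1Z$ is then
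the polynomial algebra on the $\beta_r$ and the remaining $p$th powers. These lift to the $b_r$ and, by
Proposition \ref{central} and semisimplicity, to elements of $Z_p$.
\end{proof}

For $p>2$ the superspaces are the objects of $\Ver_p$ whose simple summands are all invertible. For these, and
for vector spaces when $p=2$, the centre was determined in \cite{BT,CH}.

\end{document}
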